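\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum tunneling exponent of dilute axion stars of arbitrary mass:\\
collective collapse versus droplet nucleation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semiclassical tunneling exponent $B$ of a dilute axion star over its whole range of metastability. The Euclidean action is minimized over all escape paths, with no ansatz and no symmetry, taking as input the known stability properties of the equilibrium states. For a decay constant $f\ll M_Pc^2$, matching upper and lower bounds show that $B/\hbar$ is the smaller of $\gamma N(1-M/M_{\rm max})^{5/4}$ and $n_*L$. Here $N$ is the number of axions, $\gamma$ is given by a quadrature on the exact equilibria, $n_*\approx 500\,(f/mc^2)^2$ is the number of axions in the smallest self-bound droplet, and $L\simeq 2\ln(M_Pc^2/f)+4\ln(M_{\rm max}/M)$. The accepted law $t_{\rm life}\sim e^N t_D$ therefore fails. For QCD axions the exponent is about $5\times10^{51}$ instead of $10^{57}$, and the star tunnels as a whole only when $1-M/M_{\rm max}\lesssim10^{-5}$.
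\end{abstract}

\maketitle

\section{Introduction}

If dark matter is made of axions, part of it may condense into self-gravitating objects called axion stars. Axions of mass $m$ and decay constant $f$ attract each other, with a scattering length $a_s=-\hbar c^3m/32\pi f^2$. Dilute axion stars consequently exist only up to the mass $M_{\rm max}=1.012\,\hbar/\sqrt{Gm|a_s|}$ \cite{prd1,prd2}. The attraction saturates at high density, which produces a second branch of dense solutions \cite{braaten}. These have the lower energy above a transition mass $M_t$, so dilute stars are metastable for $M_t<M<M_{\rm max}$ \cite{phi6}.

The tunneling rate $\Gamma\propto e^{-B/\hbar}$ of an attractive condensate was first studied for trapped gases. Stoof \cite{stoof} used the width of a Gaussian as a collective coordinate, and Freire and Arovas \cite{fa} solved the instanton equations numerically. Ueda and Leggett \cite{ul} and Huepe {\it et al.} \cite{huepe} obtained a $5/4$ power law near the critical point. Eby {\it et al.} \cite{eby} and Chavanis \cite{source} applied the collective coordinate method to axion stars. The result of Ref.~\cite{source} is
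\begin{equation}
\label{old}
B/\hbar\simeq 17.1\,N\epsilon^{5/4},\qquad \epsilon=1-M/M_{\rm max}\ll1,\qquad N=M/m,
\end{equation}
and a lifetime of $e^N$ dynamical times $t_D$ away from $M_{\rm max}$. The same scaling was recently found for thermal activation \cite{thermal}. Marquardt {\it et al.} \cite{marq} computed the bounce of the same field equations numerically, without any ansatz, in the context of cold atoms with a $1/r$ attraction. Their exponent is again proportional to $N$.

In all these calculations the condensate contracts as a whole, and it is not shown that this is the cheapest way to escape. Kagan, Shlyapnikov and Walraven \cite{ksw} pointed out that a trapped gas can also form small dense clusters. Related nucleation processes are known in uniform media \cite{lk,lee}. Finding the exponent of an axion star thus requires a lower bound on the action of every path.

We derive such a bound, and paths that attain it. Let
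\begin{equation}
\label{defs}
\eta=\frac{f}{M_Pc^2},\qquad n_*=2\kappa\left(\frac{f}{mc^2}\right)^2,\qquad
L\simeq2\ln\frac1\eta+4\ln\frac{M_{\rm max}}{M}-8.6,
\end{equation}
where $M_P=\sqrt{\hbar c/G}$ and $\kappa$ is a pure number between $222$ and $265$. Both $L$ and $\kappa$ are defined precisely in Sec.~\ref{sec_stars}. Our result is
\begin{equation}
\label{main}
\frac{B}{\hbar}=\min\Big\{\gamma N\epsilon^{5/4}\,[1+o(1)],\ \ n_*\,[L+O(1)]\Big\}
\qquad(\eta\to0),
\end{equation}
uniformly for $(1+1/L)\,mn_*\le M<M_{\rm max}$, with $\gamma$ given by Eq.~(\ref{gamma}). We also show that $M_t=mn_*[1+O(1/L)]$, so this is asymptotically the entire metastable range. The first term in Eq.~(\ref{main}) is the exact form of Eq.~(\ref{old}). The second describes the nucleation of a dense droplet in the core, and it is the smaller one except in a narrow window below $M_{\rm max}$.

Section~\ref{sec_stars} sets up the model. Section~\ref{sec_upper} constructs the two escape paths, and Sec.~\ref{sec_lower} shows that no path does better. Section~\ref{sec_life} applies the result to QCD axions and ultralight axions (ULAs). The Appendices treat the lightest stars and the value of $\kappa$.

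\section{Dilute axion stars}
\label{sec_stars}

\subsection{Total energy}

We use the Gross-Pitaevskii-Poisson (GPP) equations with the nonrelativistic axion potential \cite{braaten,phi6,source}. At mass density $\varrho$ it reads
\begin{equation}
V_{\rm eff}=-\tfrac12\varrho_dc^2\,W(\varrho/\varrho_d),\qquad
W(u)=J_0(2\sqrt u)-1+u,\qquad \varrho_d=\frac{2f^2m^2}{\hbar^3c}.
\end{equation}
We measure lengths in units of $R_B=\hbar^2/GMm^2$, masses in units of $M$, and energies in units of $GM^2/2R_B$. The density $\rho=\phi^2$, with $\phi\ge0$, then has unit integral, and its energy at rest is
\begin{equation}
\label{energy}
E[\phi]=\|\nabla\phi\|^2-D(\rho,\rho)-\int F(\phi),\qquad
D(\rho,\rho')=\iint\frac{\rho({\bf r})\rho'({\bf r}')}{|{\bf r}-{\bf r}'|},
\end{equation}
where
\begin{equation}
F(\phi)=\lambda\Lambda^2W(\phi^2/\Lambda),\qquad
\lambda=\frac{16\pi GM^2m|a_s|}{\hbar^2},\qquad
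\Lambda=\frac{\varrho_dR_B^3}{M}=\frac{1}{2\eta^2\lambda^2}.
\end{equation}
We define $L=\ln\Lambda$. The maximum mass corresponds to $\lambda_c=51.5$, which gives the expression of $L$ in Eq.~(\ref{defs}). Throughout, $\|\cdot\|$ is the $L^2$ norm, $\|w\|_{H^1}^2=\|w\|^2+\|\nabla w\|^2$, and $x_+=\max(x,0)$. The letter $C$ denotes positive constants that stay fixed as $\eta\to0$.

The representation $J_0(x)=\pi^{-1}\int_0^\pi\cos(x\sin\theta)\,d\theta$ shows that $F$ is even and convex, and that
\begin{equation}
\label{Fprop}
|F''''|\le6\lambda,\qquad |F''''-6\lambda|\le10\lambda\phi^2/\Lambda,\qquad
0\le F'(\phi)\le\lambda\phi^3\quad(\phi\ge0).
\end{equation}
For $\Lambda\to\infty$ we recover the quartic theory $F=\lambda\phi^4/4$ used in Ref.~\cite{source}.

\subsection{Equilibrium states}
\label{sec_eq}

An equilibrium state with chemical potential $\mu$ satisfies
\begin{equation}
\label{EL}
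-\Delta\phi+U\phi=\mu\phi,\qquad U=-2\rho*r^{-1}-F'(\phi)/2\phi .
\end{equation}
We take the following properties of the quartic theory as input.

(a) The nodeless spherical states $\phi_M$ form a continuous branch for $0\le\lambda\le\lambda_c$, with $\mu<0$, which starts from the ground state at $\lambda=0$. For $\lambda<\lambda_c$ the second variation of $E$ at fixed mass is positive apart from translations.

(b) At $\lambda_c$ there is exactly one more zero mode. The series of equilibria passes smoothly through the critical state $(\rho_c,\mu_c)$, with
\begin{equation}
\label{fold}
M/M_{\rm max}=1-\beta\xi^2+O(\xi^3),\qquad \xi=1-\mu/\mu_c,\qquad \beta>0 .
\end{equation}

At $\lambda=0$, property (a) is a theorem \cite{lieb77,lenzmann}. For $\lambda>0$, (a) and (b) describe the simple turning point that is found numerically \cite{prd2,cartarius,marq}, and on which Ref.~\cite{source} also rests.

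By Eq.~(\ref{Fprop}) and the Sobolev inequality, $E$ and its first four derivatives converge to those of the quartic theory on bounded sets of $H^1$ as $\eta\to0$. The branch and its turning point therefore persist for small $\eta$. From now on $\phi_M$, $\rho_M=\phi_M^2$, $E_M=E[\phi_M]$, $\rho_c$ and $M_{\rm max}$ refer to the full potential.

\subsection{Normal form of the energy close to the maximum mass}
\label{sec_nf}

Let ${\bf u}_c$ be the radial velocity field of the zero mode, defined by $\partial_\xi\rho+\nabla\cdot(\rho_c{\bf u}_c)=0$. Its inertia in the quartic theory is
\begin{equation}
\label{inertia}
{\cal I}=\int\rho_c{\bf u}_c^2=\int_0^\infty\frac{[\partial_\xi{\cal M}(r)]^2}{4\pi r^2\rho_c(r)}\,dr ,
\end{equation}
where ${\cal M}(r)$ is the mass inside the radius $r$.

Fix $\alpha>0$. By approximating ${\bf u}_c/{\cal I}$ with a gradient, we can choose a smooth radial function $\chi$ of compact support such that
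\begin{equation}
\label{chi}
\int\chi\,\partial_\xi\rho=1,\qquad \int\rho_c|\nabla\chi|^2\le\frac{1+\alpha}{\cal I}.
\end{equation}
We use $s=\int\chi(\rho-\rho_c)$ as a coordinate. Fixing $s$ removes the zero mode. For small $s$ and $\epsilon$, the implicit function theorem then gives a spherical equilibrium $\phi_s$ at fixed mass and fixed $s$. We set $\rho_s=\phi_s^2$ and $V(s)=E[\phi_s]$.

Along the series of equilibria we have, in physical units, $\partial_sV=0$ and $\partial_NV=\mu$. At the turning point $dN/ds=0$, $d^2N/ds^2=-2\beta N$ and $d\mu/ds=|\mu_c|$. Differentiating the two identities along the series gives
\begin{equation}
\partial_s^2V=0,\qquad \partial_s\partial_NV=|\mu_c|,\qquad \partial_s^3V=2\beta N|\mu_c| .
\end{equation}
In our units, $V'(s)=|\mu_c|(\beta s^2-\epsilon)+o(s^2+\epsilon)$ as $s,\epsilon,\eta\to0$. The metastable state is at $s_M\simeq\sqrt{\epsilon/\beta}$, and for $s=O(s_M)$,
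\begin{equation}
\label{normal}
V(s)-E_M=\tfrac13\beta|\mu_c|(s-s_M)^2(s+2s_M)+o(\epsilon^{3/2}).
\end{equation}
We call $s_M'\simeq-2s_M$ the point where $V-E_M$ changes sign. Since $V'''>0$, we have $V\ge E_M$ on $[s_M',4s_M]$.

\subsection{The smallest self-bound droplet}

Let $\kappa$ be the largest constant such that
\begin{equation}
\label{kappa}
\int W(\psi^2)\le\left(\|\psi\|^2/\kappa\right)^{2/3}\|\nabla\psi\|^2\qquad\hbox{for all }\psi\in H^1 .
\end{equation}
Both sides scale in the same way under dilations. Hence the energy without gravity, $\|\nabla\psi\|^2-\int W(\psi^2)$, can be negative if and only if $\|\psi\|^2>\kappa$. This threshold corresponds to $n_*$ axions. With $z({\bf r})=\sqrt\Lambda\,\psi({\bf r}/\ell)$ and $\ell=(\lambda\Lambda)^{-1/2}$, Eq.~(\ref{kappa}) becomes
\begin{equation}
\label{sharp}
\int F(z)\le\left(\|z\|^2/p\right)^{2/3}\|\nabla z\|^2,\qquad
p=\frac{n_*}{N}=\kappa\Lambda\ell^3=\kappa\eta\sqrt{2/\lambda}.
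\end{equation}
We note that $\lambda p^{2/3}=\kappa^{2/3}\Lambda^{-1/3}$.

\section{Quantum tunneling exponent}
\label{sec_upper}

\subsection{General expression}

In Madelung variables, the GPP Hamiltonian is the sum of the kinetic energy of the fluid and the potential energy (\ref{energy}). For such a system the WKB exponent is the least action of an escape path \cite{bbw}; see Ref.~\cite{skalski} for condensates. In our units,
\begin{equation}
\label{action}
\frac{B}{N\hbar}=b=\inf\ 2\int\sqrt{(E-E_M)_+}\ \|{\bf v}\|_\rho\,d\tau,\qquad
\|{\bf v}\|_\rho^2=\int\rho{\bf v}^2,\qquad
\partial_\tau\rho+\nabla\cdot(\rho{\bf v})=0 .
\end{equation}
The infimum runs over all paths $\phi(\tau)$ that are continuous in $H^1$, have $\int\|{\bf v}\|_\rho\,d\tau<\infty$, start at $\phi_M$, and end at a state with $E<E_M$. We take Eq.~(\ref{action}) as the definition of $B$. Restricted to Gaussians, it is the WKB integral of Ref.~\cite{source}.

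\subsection{The collective path}

For $\epsilon\to0$, we follow the states $\phi_s$ from $s_M$ to just beyond $s_M'$. The radial velocity field of this path satisfies $\|{\bf v}\|_\rho^2=[{\cal I}+o(1)]\dot s^2$, by dominated convergence in Eq.~(\ref{inertia}).\footnote{Outside the support of $\chi$, the function $Y=r\phi_s$ obeys $Y''=(U-\mu)Y$, with $U\to0$ and $\mu<0$. Thus $-Y'/Y\to\sqrt{-\mu}$, and $\partial_s(Y'/Y)=-Y^{-2}\int_r^\infty\partial_s(U-\mu)Y^2dr'$ is bounded. It follows that $|\partial_s\ln\rho_s|$ and $|{\bf v}/\dot s|$ are at most $C(1+r)$, while $\rho_s$ decays exponentially.}
We insert Eq.~(\ref{normal}) into Eq.~(\ref{action}) and use $\int_{-2}^1(1-x)\sqrt{x+2}\,dx=12\sqrt3/5$. This gives
\begin{equation}
\label{gamma}
b\le\gamma\,\epsilon^{5/4}[1+o(1)],\qquad
\gamma=\frac{24}{5}\,\frac{\sqrt{{\cal I}|\mu_c|}}{\beta^{3/4}} .
\end{equation}

{\it Remark:} For Gaussians of radius $R$ near the critical radius $R_*$, one has $\xi=\frac65(R/R_*-1)$, $\beta=25/72$, ${\cal I}=25R_*^2/24$ and $|\mu_c|=5/2R_*^2$. Equation (\ref{gamma}) then yields $\frac{72}{5}2^{1/4}=17.1$, in agreement with Eq.~(\ref{old}).

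\subsection{An entropy bound}

Let $\rho_1$ be a density with $E<E_M$, such that $\rho_1/\rho_M$ lies between two positive constants. We show that
\begin{equation}
\label{entropy}
b\le\int\rho_1\ln(\rho_1/\rho_M).
\end{equation}

First, $W$ lies above its tangent at any point $u_0\le1$. On $[0,4]$ this holds because $W''=J_2(2\sqrt u)/u>0$. For $u\ge4$ we have $W\ge u-2\ge u/2$, whereas the tangent is at most $W'(u_0)u\le u/2$.

We apply this with $u_0=\rho_M/\Lambda$, and use $D(\rho-\rho_M,\rho-\rho_M)\ge0$ and Eq.~(\ref{EL}). With $U$ and $\mu$ evaluated on $\phi_M$, we get
\begin{equation}
\label{fisher}
E[\phi]-E_M\le\|\nabla\phi\|^2+\int(U-\mu)\rho=\tfrac14I,\qquad
I=\int\rho\left|\nabla\ln\frac{\rho}{\rho_M}\right|^2 .
\end{equation}

Now let $\rho_1$ evolve with the velocity ${\bf v}=-\nabla\ln(\rho/\rho_M)$. The continuity equation becomes a linear Fokker-Planck equation. Its generator is equivalent to $-\Delta+U-\mu$, which has the isolated ground state $\phi_M$. The maximum principle preserves the bounds on $\rho/\rho_M$, so $\phi\to\phi_M$ exponentially in $H^1$.

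Along this flow $\|{\bf v}\|_\rho^2=I$, and the relative entropy $\int\rho\ln(\rho/\rho_M)$ decreases at the rate $I$ (the usual $H$-theorem). The reversed flow is an escape path. By Eq.~(\ref{fisher}) its action is at most $\int I\,d\tau$, which proves Eq.~(\ref{entropy}).

\subsection{The droplet path}

Take a bounded profile $\psi$ that nearly saturates Eq.~(\ref{kappa}). By rearrangement it can be chosen radial and decreasing. Write $T=\|\nabla\psi\|^2$ and $P=\int W(\psi^2)$, and dilate $\psi$ so that $\|\psi\|^2=\kappa(1+1/L)$ and $P\ge(1+1/2L)T$.

Since $W(u)\le\min(u,u^2/4)$, we have $T<P\le\|\psi\|^2$ and $T<P\le CT^{3/2}$. Hence $1/C\le T\le C$. We now replace $\psi$ by $(\psi-L^{-2})_+$. This lowers $T$ and $\|\psi\|$, and changes $P$ by at most $L^{-2}\int\psi^3\le CL^{-2}$. The new profile has a radius at most $CL^{4/3}$, and $T-P\le-1/CL$.

We place this droplet at the center of the star:
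\begin{equation}
\rho_1=(1-p')\rho_M+\rho_{\rm d},\qquad
\rho_{\rm d}({\bf r})=\Lambda\psi^2({\bf r}/\ell),\qquad
p'=\int\rho_{\rm d}<p\,(1+1/L)\le1 .
\end{equation}
The gradient energy is subadditive in the density, $F$ is increasing, and the gravitational energy is negative. Therefore
\begin{equation}
\label{dropE}
E[\sqrt{\rho_1}]\le\|\nabla\phi_M\|^2+\sqrt{\Lambda/\lambda}\,(T-P)\longrightarrow-\infty ,
\end{equation}
and Eq.~(\ref{entropy}) applies. The radius $C\ell L^{4/3}$ of the droplet tends to zero, so $\rho_M\ge1/C$ inside it. Since $\int\psi^4\le C$, we find
\begin{equation}
\label{drop}
b\le\int(\rho_M+\rho_{\rm d})\ln\left(1+\frac{\rho_{\rm d}}{\rho_M}\right)
\le p'+\int\rho_{\rm d}\left[L+\ln\left(1+\frac{C\rho_{\rm d}}{\Lambda}\right)\right]\le p\,(L+C).
\end{equation}
Equations (\ref{gamma}) and (\ref{drop}) give the upper bound in Eq.~(\ref{main}).

Enlarging the droplet by a factor $a>1$ replaces $T-P$ in Eq.~(\ref{dropE}) by the smaller quantity $aT-a^3P$. No further barrier thus separates $\rho_1$ from a state in which the whole star is dense.

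{\it Remark:} The failure of the $e^N$ law does not depend on the form of the potential at high density. Repeat the construction with a fixed bump $\psi$ such that $\|\nabla\psi\|^2<\frac14\int\psi^4$, and with $\Lambda$ replaced in $\rho_{\rm d}$ and $\ell$ by some $\Lambda'$ with $1\ll\Lambda'\ll\Lambda$. This cluster contains $n\propto N\lambda^{-3/2}\Lambda'^{-1/2}$ axions, and
\begin{equation}
\label{cluster}
B/\hbar\le n\left[2\ln(N/n)+6\ln(M_{\rm max}/M)+C\right]\qquad(n_*\ll n\ll N).
\end{equation}
The density stays below $C\Lambda'$, so the whole path lies in the quartic regime. In the purely quartic theory $n/N$ can be arbitrarily small, and $b=0$. The collective bounce of that theory is therefore never the path of least action.

\section{Lower bound for an arbitrary path}
\label{sec_lower}

If a functional $\Psi$ satisfies $|\dot\Psi|\le2\sqrt{E-E_M}\,\|{\bf v}\|_\rho$, its variation along a path is a lower bound on the action. This is the principle of Agmon's estimates \cite{agmon}. We build such a functional by cutting the density into levels, in the manner of De Giorgi. It expresses that about $n_*$ axions must cross each $e$-fold of density between that of the star and $\varrho_d$, at a cost of $\hbar$ each.

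To prove uniformity in the mass, it suffices to consider sequences with $\eta\to0$ along which $\epsilon$ converges. If $\epsilon\to0$, we use the states $\phi_s$ of Sec.~\ref{sec_nf}. Otherwise the coordinate $s$ is omitted, and $\phi_s$ and $V(s)$ stand for $\phi_M$ and $E_M$.

\subsection{Density shells}

Let $k\ge2$ be a constant with $k\ge2\max\phi_s$, and put $k_i=ke^{i/2}$. The $i$th shell is the set $S_i=\{k_i<\phi\le k_{i+1}\}$. We define
\begin{equation}
z_i=(\phi-k_i)_+,\qquad T_i=\int_{S_i}|\nabla\phi|^2,\qquad
h_i=\int_{k_i^2}^{k_{i+1}^2}\frac{dt}{t}\int(\rho-t)_+\,d{\bf r},
\end{equation}
and call $\omega_i$ the volume of $\{\phi>k_{i+1}\}$. Then $\|\nabla z_j\|^2=\sum_{i\ge j}T_i$, the sequence $h_i$ is nonincreasing, and
\begin{equation}
\label{shell}
\|z_{i+1}\|^2\le h_i,\qquad \omega_i\le h_i/k_i^2,\qquad \omega_i^{1/3}\le CT_i/k_i^2 .
\end{equation}
The first two bounds follow from the definition of $h_i$. The third is the Sobolev inequality for $z_i-z_{i+1}$. The continuity equation gives
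\begin{equation}
\label{hdot}
|\dot h_i|=\Big|\int_{S_i}{\bf v}\cdot\nabla\rho\Big|\le2\sqrt{T_i}\,\Big(\int_{S_i}\rho{\bf v}^2\Big)^{1/2}.
\end{equation}

We give the shells the weights
\begin{equation}
\theta_i=1-\delta_i,\qquad \delta_i=A\left[k_i^{-2/3}+(k_i^2/\Lambda)^{1/3}+L^{-1}\right].
\end{equation}
Here $A$ is a large numerical constant, and $k$ is then taken large enough that $Ak^{-2/3}\le1/8$. Let $q$ be the largest integer with $A(k_{2q}^2/\Lambda)^{1/3}\le1/8$. For large $L$,
\begin{equation}
2q=L+O(1),\qquad \theta_i\ge\tfrac12\quad(0\le i<2q),\qquad \sum_{i=0}^{2q-1}\delta_i=O(1),\qquad \delta_q=O(1/L).
\end{equation}
Our functional and its threshold value are
\begin{align}
\Psi&=\sum_{i=0}^{q-1}\theta_ih_i+\sum_{i=q}^{2q-1}\theta_i\min(h_i,\theta_ip),\\
\Psi_*&=p\,\theta_q\sum_{i=0}^{q-1}\theta_i+p\sum_{i=q}^{2q-1}\theta_i^2=p\,[L+O(1)].
\end{align}
The $O(1)$ term depends only on $A$ and $k$, which can be chosen independently of the mass. The initial state has $\Psi=0$.

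Suppose that $\Psi<\Psi_*$. Then $h_j<\theta_jp$ for some $j$ with $q\le j<2q$, because otherwise the monotonicity of $h_i$ would give $\Psi\ge\Psi_*$. From now on $j$ is the largest such index. Since $\Psi_*\le2qp$, we also have $\sum_{i<q}h_i\le4qp$, and hence
\begin{equation}
\label{apriori}
h_i\le4qp\quad(i<q),\qquad h_i\le4p\quad(i\ge q).
\end{equation}
The terms of $\Psi$ with $i>j$ are at their maximum and do not contribute to $\dot\Psi$. Equation (\ref{hdot}), the Cauchy-Schwarz inequality and $\theta_i^2\le\theta_i$ give, for almost all $\tau$,
\begin{equation}
\label{psidot}
|\dot\Psi|\le2\sqrt{\Theta}\,\|{\bf v}\|_\rho,\qquad \Theta=\sum_{i=0}^j\theta_iT_i .
\end{equation}
We must now show that $E-E_M\ge\Theta$.

\subsection{Bound on the self-interaction energy}

Let $w=\phi-\bar\phi$, where $\bar\phi$ is either $\phi_s$ or $0$. In this subsection $C$ is independent of $A$ and $k$. At each point,
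\begin{equation}
\label{pointwise}
F(w)\le F(z_{j+1})+C\lambda\Big[k^{2/3}|w|^{10/3}+\sum_{i=0}^jk_i^4\,{\bf 1}_{\phi>k_{i+1}}+k_j^{2/3}z_{j+1}^{10/3}\Big].
\end{equation}
Indeed, where $\phi\le k_1$ we have $|w|\le k_1$ and $F(w)\le\lambda w^4/4$. On $S_{i+1}$, with $0\le i\le j$, we have $F(w)\le\lambda k_{i+2}^4/4$. Where $\phi>k_{j+2}$, we have $F(w)\le F(\phi)\le F(z_{j+1})+\lambda k_{j+1}\phi^3$ and $k_{j+1}\le\phi\le Cz_{j+1}$.

We integrate Eq.~(\ref{pointwise}) using Eqs.~(\ref{sharp}) and (\ref{shell}) and the inequality $\int|w|^{10/3}\le C\|w\|^{4/3}\|\nabla w\|^2$. Since $\|z_{j+1}\|^2<\theta_jp$, we have
\begin{align}
\int F(z_{j+1})&\le(1-\tfrac23\delta_j)\|\nabla z_{j+1}\|^2,\\
\lambda k_j^{2/3}\int z_{j+1}^{10/3}&\le C(k_j^2/\Lambda)^{1/3}\|\nabla z_{j+1}\|^2,\\
\lambda k_i^4\omega_i&\le C(k_i^2/\Lambda)^{1/3}(h_i/p)^{2/3}\,T_i .
\end{align}
By Eq.~(\ref{apriori}), the coefficient of $T_i$ in the last line is at most $C(k_i^2/\Lambda)^{1/3}$ for $i\ge q$. For $i<q$ it is $O(\Lambda^{-1/6}L^{2/3})$.

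For large $A$, these three contributions therefore add up to at most $(1-\delta_j/2)\|\nabla z_{j+1}\|^2+\frac12\sum_{i\le j}\delta_iT_i$. We conclude that
\begin{equation}
\label{attraction}
\|\nabla z_0\|^2-\int F(w)\ge\Theta+\frac A2\sum_{i\ge0}\left(k_i^{-2/3}+L^{-1}\right)T_i-C\lambda k^{2/3}\|w\|^{4/3}\|\nabla w\|^2 .
\end{equation}

\subsection{Energy in a neighborhood of the star}

Consider a state close in $L^2$ to a translate of $\phi_M$. It may contain arbitrarily dense lumps of small mass. We fix its center ${\bf y}$ by the condition $\int\rho({\bf r})\,{\bf a}({\bf r}-{\bf y})\,d{\bf r}={\bf 0}$, where ${\bf a}$ is a smooth radial vector field of compact support, equal to ${\bf r}$ on a large ball. The implicit function theorem determines ${\bf y}$ and gives $|\dot{\bf y}|\le C\|{\bf v}\|_\rho$. We take ${\bf y}$ as the origin, compute $s$, and assume that $w=\phi-\phi_s$ satisfies $\|w\|\le L^{-2}$.

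The states $\phi$ and $\phi_s$ have the same mass and the same $s$. We may thus add the corresponding Lagrange terms to $E$, which removes the term linear in $w$:
\begin{equation}
E-V(s)=Q(w)-\int{\cal R}-4D(\phi_sw,w^2)-D(w^2,w^2).
\end{equation}
Here $Q$ is the quadratic term, and
\begin{equation}
{\cal R}=F(\phi_s+w)-F(\phi_s)-F'(\phi_s)w-\tfrac12F''(\phi_s)w^2 .
\end{equation}
At $\phi_s=0$ we have ${\cal R}=F(w)$, and Eq.~(\ref{Fprop}) gives $|\partial{\cal R}/\partial\phi_s|\le\lambda|w|^3$. Hence $|{\cal R}-F(w)|\le C|w|^3$. Moreover $\int|w|^3\le C\|w\|\|w\|_{H^1}^2$ and $w^2*r^{-1}\le\|w\|\|\nabla w\|$. Therefore
\begin{equation}
\label{expand}
E-V(s)\ge Q(w)-\int F(w)-CL^{-2}\|w\|_{H^1}^2 .
\end{equation}

By Sec.~\ref{sec_eq}, $Q$ is positive on the functions orthogonal to $\phi_s$, ${\bf a}\phi_s$ and (if $\epsilon\to0$) $\chi\phi_s$, since these conditions remove all the zero modes. It is coercive there, because its essential spectrum starts at $|\mu|>0$. Adding to $Q$ a large multiple of the squares of these scalar products gives a form $\tilde Q\ge\|\cdot\|_{H^1}^2/C$ on all of $H^1$. For our $w$ the constraints make the scalar products $O(\|w\|^2)$, so we can replace $Q$ by $\tilde Q$ in Eq.~(\ref{expand}).

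We now write $w=w_<+z_0$, with $w_<=\min(\phi,k)-\phi_s$. On the support of $z_0$ we have $w\ge1$. This support thus has a volume at most $L^{-4}$, and $\|z_0\|\le CL^{-4/3}\|\nabla z_0\|$. The cross term $\int\nabla w_<\cdot\nabla z_0=\int z_0\Delta\phi_s$ is bounded by $C\|z_0\|\|w\|$. Since $\tilde Q(w)-\|\nabla w\|^2$ is a bounded form on $L^2$, we obtain
\begin{equation}
\label{Qsplit}
\tilde Q(w)\ge\|w_<\|_{H^1}^2/C+\|\nabla z_0\|^2-CL^{-4/3}\|w\|_{H^1}^2 .
\end{equation}

We combine Eqs.~(\ref{attraction}), (\ref{expand}) and (\ref{Qsplit}). All the error terms are $O(L^{-4/3})\|w\|_{H^1}^2$. They are absorbed by the positive terms $\|w_<\|^2_{H^1}/C$ and $A\|\nabla z_0\|^2/2L$. For $\Psi<\Psi_*$ and $\|w\|\le L^{-2}$, we thus have
\begin{equation}
\label{key}
E-V(s)\ge\Theta+\frac{\|w\|_{H^1}^2}{CL}.
\end{equation}

\subsection{The action}

We assume here that $\lambda\ge\eta$; lighter stars are treated in Appendix~\ref{app_light}. To control $\|w\|$ we introduce
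\begin{equation}
X=\int\frac{(\rho-\rho_s)^2}{\rho+\rho_s}=2-4\int\frac{\rho\rho_s}{\rho+\rho_s},\qquad \|w\|^2\le X\le2\|w\|^2 .
\end{equation}
Every escape path starts in the region
\begin{equation}
\Psi<\Psi_*,\qquad s_M'<s<4s_M,\qquad X<L^{-4},
\end{equation}
where the middle condition is imposed only if $\epsilon\to0$. In this region $E\ge V(s)\ge E_M$, so the path has to leave it. The first exit occurs in one of three ways.

(i) $\Psi$ reaches $\Psi_*$. By Eqs.~(\ref{psidot}) and (\ref{key}), the action is at least $\Psi_*=p[L+O(1)]$.

(ii) $s$ reaches $s_M'$ or $4s_M$. We have $\dot s=\int\rho\nabla\chi\cdot({\bf v}-\dot{\bf y})$. Throughout the region $\rho\to\rho_c$ in $L^1$, so $\int\rho\nabla\chi\to{\bf 0}$ by symmetry. Equation (\ref{chi}) then gives ${\cal I}\dot s^2\le[1+\alpha+o(1)]\|{\bf v}\|_\rho^2$. Since $E\ge V(s)$, the action is at least
\begin{equation}
2\sqrt{\frac{\cal I}{1+\alpha+o(1)}}\int\sqrt{V(s)-E_M}\,|ds|\ \ge\ \frac{\gamma\epsilon^{5/4}[1+o(1)]}{\sqrt{1+\alpha}} .
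\end{equation}
We have used the fact that, by Eq.~(\ref{normal}), the integral from $s_M$ to $4s_M$ exceeds the one from $s_M'$ to $s_M$.

(iii) $X$ reaches $L^{-4}$. Including the motion of the center in $\dot\rho_s$, we have
\begin{equation}
\dot X=-4\int\rho{\bf v}\cdot\nabla\frac{\rho_s^2}{(\rho+\rho_s)^2}-4\int\frac{\rho^2\dot\rho_s}{(\rho+\rho_s)^2}.
\end{equation}
The first fraction is a smooth homogeneous function of degree zero of $(\phi,\phi_s)$. Its gradient is therefore at most $C(|\nabla\phi|+|\nabla\phi_s|)/\phi$. Also $\int|\dot\rho_s|\le C(|\dot s|+|\dot{\bf y}|)$. Thus $|\dot X|\le C(1+\|w\|_{H^1})\|{\bf v}\|_\rho$.

While $X\ge L^{-4}/2$ we have $\|w\|\ge L^{-2}/2$, and Eq.~(\ref{key}) gives $|\dot X|\le CL^{5/2}\sqrt{E-E_M}\,\|{\bf v}\|_\rho$. The action is then at least $L^{-13/2}/C$. For small $\eta$ this exceeds $\Psi_*$, because $p\le C\sqrt\eta$ and $L\le4\ln(1/\eta)$.

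Since $\alpha$ is arbitrary, the three cases give the lower bound in Eq.~(\ref{main}).

\section{Lifetime of dilute axion stars}
\label{sec_life}

The two terms of Eq.~(\ref{main}) cross at
\begin{equation}
\label{cross}
\epsilon_\times\simeq\left(\frac{n_*L}{\gamma N_{\rm max}}\right)^{4/5}
=\left(\frac{\kappa}{\gamma}\sqrt{\frac{2}{\lambda_c}}\;\eta L\right)^{4/5}.
\end{equation}
The collective path dominates for $\epsilon<\epsilon_\times$. At all lower masses,
\begin{equation}
\label{life}
\frac{t_{\rm life}}{t_D}\sim\left[e^{O(1)}\left(\frac{M_Pc^2}{f}\right)^2\left(\frac{M_{\rm max}}{M}\right)^4\right]^{n_*}.
\end{equation}
The exponent depends on $N$ only through the logarithm of the density of the star, and it decreases as $-4n_*\ln N$.

For orders of magnitude we use the parameters of Ref.~\cite{source}. We take $M$ close to $M_{\rm max}$, $\kappa\approx240$ and the Gaussian estimate $\gamma\approx17$, and we drop the $O(1)$ term.

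For QCD axions with $m=10^{-4}\,{\rm eV}/c^2$ and $\eta=4.77\times10^{-9}$, one has $N=7.2\times10^{56}$, $n_*\approx1.6\times10^{50}$ and $L\approx30$. This gives $n_*L\approx5\times10^{51}$ and $\epsilon_\times\approx8\times10^{-6}$.

For ULAs with $m=2.19\times10^{-22}\,{\rm eV}/c^2$ and $\eta=1.61\times10^{-5}$, one has $N=5.1\times10^{95}$, $n_*\approx4\times10^{92}$ and $L\approx13$. This gives $n_*L\approx5\times10^{93}$ and $\epsilon_\times\approx3\times10^{-3}$.

{\it Remark:} The exponent falls to unity at $\epsilon=(\gamma N)^{-4/5}$, which is far inside the collective window since $n_*L\gg1$. Droplets therefore do not affect the $N^{-4/5}$ shift of the critical mass found in Ref.~\cite{source}. Its coefficient $0.103$ is replaced by $\gamma^{-4/5}$.

\section{Conclusion}

We have obtained the least action for the escape of a dilute axion star over its whole metastable range. There are three regimes:

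(i) Below $M_t\simeq mn_*$, the star is the ground state.

(ii) From $M_t$ to $(1-\epsilon_\times)M_{\rm max}$, the cheapest escape is the nucleation of a droplet of $n_*$ axions. At fixed $M/M_{\rm max}$ the exponent is smaller than $N$ by a factor of order $\eta\ln(1/\eta)$.

(iii) Above $(1-\epsilon_\times)M_{\rm max}$, the star tunnels as a whole, and the $5/4$ law holds with the coefficient (\ref{gamma}).

The exponent remains enormous. The conclusion of Refs.~\cite{eby,source} that tunneling can be ignored in astrophysics thus survives, and it now rests on a bound that covers all paths.

Our result has the following limits. It concerns the semiclassical exponent (\ref{action}), not the prefactor, and it uses properties (a) and (b) of Sec.~\ref{sec_eq}. It is asymptotic in $\eta$, and we have not evaluated $\gamma$ or the $O(1)$ term numerically. As in Ref.~\cite{source}, the number of axions is conserved, so radiative decays are left out. Finally, the droplet is only a few Compton wavelengths wide. For a real axion field, relativistic effects will modify its structure and its later evolution \cite{visinelli}, so the value of $\kappa$ belongs to the nonrelativistic model. The bound (\ref{cluster}), which already excludes the $e^N$ law, involves only dilute matter and is free of this last limitation.

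\appendix

\section{The lightest stars}
\label{app_light}

Let $\lambda\le\eta$. The droplet may now contain most of the mass, so we need an energy bound for all states with $\Psi<\Psi_*$. Since $L\le4\ln(1/\lambda)$, the coupling $\lambda$ is smaller than any power of $1/L$.

Let $E_0[\phi]=\|\nabla\phi\|^2-D(\rho,\rho)$, with minimum $e_0<0$ and positive minimizer $\phi^{(0)}$ at unit mass. For $\psi\ge0$ of unit mass, $E_0[\psi]-e_0$ is at least a positive constant times the squared $H^1$ distance from $\psi$ to the translates of $\phi^{(0)}$ (Lemma 2.6 of Ref.~\cite{frs}).

Write $\phi_<=\min(\phi,k)=\sqrt\nu\,\psi$, with $\|\psi\|=1$ and $\nu\le1$. Then
\begin{equation}
E_0[\phi_<]-e_0\ge\nu\,(E_0[\psi]-e_0)+(1-\nu)|e_0|\ge d^2/C,
\end{equation}
where $d$ is the $H^1$ distance from $\phi_<$ to the translates of $\phi^{(0)}$.

We restore the shells one at a time. The potential generated by the density $\min(\rho,k_{i+1}^2)$ is at most $Ck_i^{2/3}$. Raising the cutoff from $k_i$ to $k_{i+1}$ therefore increases $D$ by at most
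\begin{equation}
Ck_i^{8/3}\omega_{i-1}\le Ck_i^{-2/3}T_{i-1},
\end{equation}
where we have used $\omega_{i-1}\le k_i^{-2}$ and the last bound in Eq.~(\ref{shell}). For large $k$ we have $\phi_<-\phi^{(0)}\ge1$ on $S_{-1}$. As $\nabla\phi^{(0)}$ is bounded, this gives $T_{-1}\le Cd^2$. None of these constants depends on $k$ or $A$. For large $k$ we thus obtain
\begin{equation}
E_0[\phi]-e_0\ge d^2/C+\|\nabla z_0\|^2-C\sum_{i\ge0}k_i^{-2/3}T_i .
\end{equation}
We combine this with Eq.~(\ref{attraction}) for $\bar\phi=0$, take $A$ large, and use $E_M=e_0+O(\lambda)$. With $Z^2=d^2+\|\nabla z_0\|^2$, the result is
\begin{equation}
E-E_M\ge\Theta+\frac{Z^2}{CL}-C\lambda(1+Z^2).
\end{equation}

If $Z\ge L^{-3}$, this implies $E-E_M\ge\Theta$. If $Z<L^{-3}$, then $\phi$ lies within $CL^{-3}$ of a translate of $\phi_M$ in $L^2$, and Eq.~(\ref{key}) gives the same inequality. Every escape path must therefore reach $\Psi_*$, and Eq.~(\ref{psidot}) gives $b\ge\Psi_*$.

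Since $h_i\le1$, we always have $\Psi\le2q$. For $p\ge1+C/L$ this is below $\Psi_*$, so no state has $E<E_M$. Together with Eq.~(\ref{dropE}), this shows that $M_t=mn_*[1+O(1/L)]$.

\section{Bounds on $\kappa$}

From tabulated values of $J_0$, the maximum of $W(u)/u^{5/3}$ is reached near $u=3.15$ and is less than $0.261$. The sharp inequality $\|\psi\|^{4/3}\|\nabla\psi\|^2\ge9.578\int|\psi|^{10/3}$ \cite{lieb76} then gives $\kappa\ge(9.578/0.261)^{3/2}>222$.

For the trial function $\psi^2=6e^{-r^2}$ we have $\|\psi\|^2=6\pi^{3/2}$, $\|\nabla\psi\|^2=9\pi^{3/2}$ and
\begin{equation}
\int W(\psi^2)=\pi^{3/2}\sum_{l\ge2}\frac{(-6)^l}{(l!)^2\,l^{3/2}}=2.2658\,\pi^{3/2}.
\end{equation}
Hence $\kappa\le6\pi^{3/2}(9/2.2658)^{3/2}<265$.

\end{document}
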